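\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ep}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\nim}{\mathrm{nim}}
\newcommand{\dedit}{\delta_{\mathrm{edit}}}

\title{A short proof of the Liu--Pikhurko--Sharifzadeh theorem\\ on edges in no monochromatic copy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given connected non-bipartite graphs $H_1,\dots,H_k$, Liu, Pikhurko and Sharifzadeh determined asymptotically how many edges of a $k$-edge-coloured $K_n$ can avoid all colour-$i$ copies of $H_i$, for all $i$. Their proof nests two applications of the Regularity Lemma. We prove their theorem and its stability version, in full generality, by observing that these edges form a graph with no large complete $(r^*+1)$-partite subgraph, where $r^*$ is their Ramsey-type parameter.

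We also give a one-page proof of their exact result, without stability, under the form of the criticality hypothesis that their argument uses. This is stronger than the hypothesis they state, under which we determine the maximum up to an additive constant. The only result used without proof is Ramsey's theorem.
\end{abstract}

\section{Introduction}

By Ramsey's theorem~\cite{Ramsey}, a large edge-coloured complete graph has many monochromatic copies of any fixed graph. These copies may nevertheless leave many edges uncovered. Fix graphs $H_1,\dots,H_k$ and a colouring $\phi:E(K_n)\to[k]$. An edge is a \emph{NIM-edge} if, for every $i\in[k]$, it lies in no colour-$i$ copy of $H_i$. The NIM-edges form a spanning subgraph $G^{\nim}$ of $K_n$, the \emph{NIM-graph} of $\phi$. Write $\nim(n;H_1,\dots,H_k)$ for the maximum of $e(G^{\nim})$ over all $\phi$. As usual, $T(n,r)$ is the balanced complete $r$-partite graph of order $n$, and $t(n,r)$ is its size.

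The case of two colours and triangles goes back to Erd\H os, Rousseau and Schelp (see~\cite{Erdos97}). Keevash and Sudakov~\cite{KS} proved that, for large $n$, $\nim(n;H,H)$ equals the Tur\'an number $\ex(n,H)$ if $H$ is edge-colour-critical or $H=C_4$. Ma~\cite{Ma} added infinitely many bipartite graphs to this list and asked whether $\nim(n;K_3,K_3,K_3)=t(n,5)$. Graphs for which the two-colour equality fails were found by Yuan~\cite{YuanBlow} and by Zhu et al.~\cite{Zhu}. The general non-bipartite problem was treated by Liu, Pikhurko and Sharifzadeh~\cite{LPS}, who also answered Ma's question. Our aim is to simplify their proofs.

\subsection{The results}

A graph $F$ is a \emph{homomorphic copy} of $H$ if there is a homomorphism $H\to F$, that is, a map of vertices taking edges to edges. It is \emph{minimal} if none of its proper subgraphs is a homomorphic copy of $H$.

\begin{definition}[\cite{LPS}]
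A $k$-colouring $\xi$ of the singletons and pairs of a set is \emph{feasible} if
\begin{enumerate}[(P1)]
\item for no $c\in[k]$ is the graph of colour-$c$ pairs a homomorphic copy of $H_c$;
\item $\xi(ij)\ne\xi(i)$ for all distinct $i,j$.
\end{enumerate}
Let $r^*=r^*(H_1,\dots,H_k)$ be the largest size of a set with a feasible colouring. The sequence $(H_1,\dots,H_k)$ is \emph{nice} if all feasible colourings of $[r^*]$ are constant on singletons.
\end{definition}

The number $r^*$ is finite by Ramsey's theorem. Here are the main theorem and its stability version. We write $\dedit(G,G')$ for the least number of edge insertions and deletions that turn $G$ into a copy of $G'$.

\begin{theorem}[{\cite[Theorem 1.5]{LPS}}]\label{thm-main}
Let $H_1,\dots,H_k$ be non-bipartite and let $\ep>0$. For all large $n$,
$$\nim(n;H_1,\dots,H_k)\le\left(1-\frac1{r^*}\right)\frac{n^2}2+\ep n^2.$$
If all $H_i$ are connected, or some feasible colouring of $[r^*]$ is constant on singletons, then also $\nim(n;H_1,\dots,H_k)\ge t(n,r^*)$ for every $n$.
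\end{theorem}

\begin{theorem}[{\cite[Theorem 1.6]{LPS}}]\label{thm-stab}
Let $H_1,\dots,H_k$ be non-bipartite and let $\ep>0$. There is $\delta>0$ such that, for large $n$, every $k$-edge-colouring of $K_n$ with $e(G^{\nim})\ge(1-1/r^*)n^2/2-\delta n^2$ satisfies $\dedit(G^{\nim},T(n,r^*))\le\ep n^2$.
\end{theorem}

Call $H$ \emph{pair-critical} if, for every minimal homomorphic copy $F$ of $H$ and any two vertices $u,v$ of $F$, some homomorphism $g:H\to F$ has $|g^{-1}(u)|=|g^{-1}(v)|=1$. Requiring this only for adjacent $u,v$ gives the \emph{homomorphism-critical} graphs of~\cite{LPS}.

\begin{theorem}[{cf.\ \cite[Theorem 1.7]{LPS}}]\label{thm-exact}
If $(H_1,\dots,H_k)$ is nice and all $H_i$ are non-bipartite and homomorphism-critical, then $\nim(n;H_1,\dots,H_k)=t(n,r^*)+O(1)$. If moreover all $H_i$ are pair-critical, then for large $n$ we have
$$\nim(n;H_1,\dots,H_k)=t(n,r^*),$$
and every extremal colouring has $G^{\nim}\cong T(n,r^*)$.
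\end{theorem}

In~\cite{LPS} the exact conclusion is stated for all homomorphism-critical graphs, and we do not prove it in that generality. However, the proof there also uses pair-criticality: the last step of \cite[Claim~5.4]{LPS} applies the definition to two vertices of $F$ that need not be adjacent. The two notions agree if $H\supseteq K_{\chi(H)}$, since this clique is then the only minimal homomorphic copy. So Theorem~\ref{thm-exact} covers all the examples given in~\cite{LPS}, namely cliques and complete multipartite graphs with two parts of size one. We return to this point in Section~\ref{sec-concluding}.

\subsection{The method}

In~\cite{LPS}, Theorems~\ref{thm-main} and~\ref{thm-stab} are proved by regularising $G^{\nim}$, regularising each cluster again, and showing that the reduced graph is $K_{r^*+1}$-free. We exclude a fixed blow-up of $K_{r^*+1}$ from $G^{\nim}$ itself, which takes a few lines. The exact result is obtained in~\cite{LPS} from stability, a maximum cut, random sampling and a minimum degree reduction. We replace all of these by counting the NIM-edges that meet one set of bounded size.

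The ingredients are known. Lemma~\ref{lem-ramsey} is a form of the partite Ramsey lemma \cite[Lemma~5.1]{LPS}, used there only for the exact result, and we give it a shorter proof by a standard device. The embeddings in Lemmas~\ref{lem-feasible} and~\ref{lem-pair} are adapted from \cite[Claims~5.3 and~5.4]{LPS}, and the lower bound construction is the one in~\cite{LPS}. Deleting a large complete multipartite subgraph and comparing with $t(n,r)$ is Simonovits's progressive induction~\cite{Sim}. The closest precedent is the work of Yuan~\cite{YuanBlow,YuanWheel} on two colours and particular graphs. It uses progressive induction, and \cite[Section~5]{YuanWheel} applies the Erd\H os--Stone and Ramsey theorems directly to the NIM-graph.

\medskip\noindent\textbf{Organisation of the paper.} Section~\ref{sec-prelim} collects the tools. Theorems~\ref{thm-main} and~\ref{thm-stab} are proved in Section~\ref{sec-main}, and Theorem~\ref{thm-exact} in Section~\ref{sec-exact}. Section~\ref{sec-classical} contains an elementary proof of the classical Lemma~\ref{lem-ES} and may be skipped by a reader who knows that result. Section~\ref{sec-concluding} compares the two notions of criticality.

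\section{Preliminaries}\label{sec-prelim}

Let $K_m(s)$ be the complete $m$-partite graph with parts of size $s$. The non-bipartite graphs $H_1,\dots,H_k$ are fixed throughout, and $h:=\max_i v(H_i)$. Every edge of $K_h$ lies in a copy of each $H_i$, which gives the following.

\begin{prop}\label{prop-clique}
A monochromatic clique with at least $h$ vertices contains no NIM-edge.\qed
\end{prop}

\begin{definition}
An \emph{$(m,N)$-block} of a colouring $\phi$ consists of disjoint $N$-sets $A_1,\dots,A_m$ such that all pairs inside $A_i$ have one colour $\xi(i)$ and, for $i\ne j$, all pairs between $A_i$ and $A_j$ are NIM-edges of one colour $\xi(ij)$. We call $\xi$ the \emph{pattern} of the block.
\end{definition}

\begin{lemma}\label{lem-ramsey}
For all $m\ge1$ and $N\ge2$ there is $s$ such that every $k$-edge-colouring $\phi$ with $K_m(s)\subseteq G^{\nim}$ has an $(m,N)$-block.
\end{lemma}

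\begin{proof}
Let $\{y_{i,1},\dots,y_{i,s}\}$ be the $i$-th part of $K_m(s)$. Label each pair $a<b$ in $[s]$ with the matrix $(\phi(y_{i,a}y_{j,b}))_{i,j\in[m]}$. If $s$ is large, Ramsey's theorem gives $mN$ indices all of whose pairs have the same label $(c_{ij})$. Split them into consecutive $N$-sets $I_1<\dots<I_m$ and put $A_i:=\{y_{i,a}:a\in I_i\}$. This is a block with $\xi(i)=c_{ii}$ and $\xi(ij)=c_{ij}$ for $i<j$.
\end{proof}

We also need the theorem of Erd\H os and Stone~\cite{ES} and its stability version, due to Erd\H os~\cite{Erdos67} and Simonovits~\cite{Sim}.

\begin{lemma}\label{lem-ES}
For all integers $r,s\ge1$ and every $\ep>0$ there is $\delta>0$ such that the following holds for every $K_{r+1}(s)$-free graph $G$ of sufficiently large order $n$.
\begin{enumerate}[(i)]
\item $e(G)\le(1-1/r)n^2/2+\ep n^2$.
\item If $e(G)\ge(1-1/r)n^2/2-\delta n^2$, then $\dedit(G,T(n,r))\le\ep n^2$.
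\end{enumerate}
\end{lemma}

\section{Proofs of Theorems~\ref{thm-main} and~\ref{thm-stab}}\label{sec-main}

\begin{lemma}\label{lem-feasible}
If $N\ge h$, then the pattern $\xi$ of every $(m,N)$-block is feasible. In particular, $m\le r^*$.
\end{lemma}

\begin{proof}
Suppose that $g$ is a homomorphism from $H_c$ to the colour-$c$ graph of $\xi$. Placing each $g^{-1}(i)$ injectively in $A_i$ gives a colour-$c$ copy of $H_c$ made of NIM-edges, which is impossible. So (P1) holds. If $\xi(ij)=\xi(i)$, then $A_i$ and one vertex of $A_j$ form a monochromatic clique containing a NIM-edge, contrary to Proposition~\ref{prop-clique}. So (P2) holds.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-main} and~\ref{thm-stab}]
By Lemma~\ref{lem-feasible}, no colouring has an $(r^*+1,h)$-block. By Lemma~\ref{lem-ramsey}, there is a constant $s$ such that every NIM-graph is $K_{r^*+1}(s)$-free. Lemma~\ref{lem-ES} now gives the upper bound in Theorem~\ref{thm-main} as well as Theorem~\ref{thm-stab}.

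For the lower bound, let $\xi$ be a feasible colouring of $[r^*]$, constant on singletons if possible. Let $X_1,\dots,X_{r^*}$ be the parts of $T(n,r^*)$. Use colour $\xi(i)$ inside $X_i$ and colour $\xi(ij)$ between $X_i$ and $X_j$. Suppose that a cross-edge $e$ lies in a colour-$c$ copy $H$ of $H_c$, and let $X$ be the union of the parts $X_i$ with $\xi(i)=c$. By (P2), no cross-edge of colour $c$ meets $X$. Hence $H$ avoids $X$: either $H$ is connected and contains $e$, or $\xi$ is constant on singletons and so $X=\emptyset$. Thus all edges of $H$ are cross-edges, and mapping each vertex to the index of its part violates (P1). So all $t(n,r^*)$ cross-edges are NIM-edges.
\end{proof}

\section{Proof of Theorem~\ref{thm-exact}}\label{sec-exact}

Let $(H_1,\dots,H_k)$ be nice, with all $H_i$ homomorphism-critical. Put $r:=r^*$ and $N:=2k^2h$. In the next two lemmas, $A_1,\dots,A_r$ is an $(r,N)$-block of a colouring $\phi$, and $A$ is its union. By Lemma~\ref{lem-feasible} and niceness, the cliques $A_i$ all have the same colour, say $1$.

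\begin{lemma}\label{lem-pair}
Let $i\in[r]$ and let $u,v\notin A\setminus A_i$ be distinct vertices with at least $N/2$ common NIM-neighbours in each $A_j$, $j\ne i$. If $u\in A_i$, or if $H_1,\dots,H_k$ are pair-critical, then $\phi(uv)=1$.
\end{lemma}

\begin{proof}
For each $j\ne i$, choose an $h$-set $U_j\subseteq A_j$ of common NIM-neighbours $x$ with the same value of $(\phi(ux),\phi(vx))$, and pick $a_j\in U_j$. Let $S:=\{u,v\}\cup\{a_j:j\ne i\}$. Each vertex of $S\setminus\{a_j\}$ is joined to the colour-$1$ clique $U_j$ by NIM-edges of a single colour. By Proposition~\ref{prop-clique}, this colour is not $1$.

Suppose that $\phi(uv)\ne1$. Then no pair in $S$ has colour $1$, so giving all singletons colour $1$ satisfies (P2). As $|S|=r+1$, (P1) fails. Thus, for some $c$, the colour-$c$ graph on $S$ contains a minimal homomorphic copy $F$ of $H_c$. By minimality, every vertex of $F$ lies in an edge of $F$.

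Suppose first that some homomorphism $g:H_c\to F$ uses each of $u,v$ at most once. Spreading each $g^{-1}(a_j)$ injectively over $U_j$ gives a colour-$c$ copy of $H_c$ in which all edges other than $uv$ are NIM-edges. This is a contradiction, since $e(H_c)\ge3$.

Otherwise, $H_c$ is not pair-critical, so $u\in A_i$. By homomorphism-criticality, $u$ and $v$ are non-adjacent vertices of $F$, and some $g:H_c\to F$ uses $v$ once. Now spread $g^{-1}(u)$ over $A_i\setminus\{v\}$ as well. Since all neighbours of $u$ in $F$ are among the $a_j$, we obtain a colour-$c$ copy of $H_c$ made of NIM-edges, again a contradiction.
\end{proof}

Let $V_i$ be the set of vertices joined by NIM-edges to all of $A\setminus A_i$. Note that $A_i\subseteq V_i$.

\begin{lemma}\label{lem-degree}
Every $v\notin A$ has at most $(r-1)N$ NIM-neighbours in $A$, with equality only if $v\in V_1\cup\dots\cup V_r$.
\end{lemma}

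\begin{proof}
Suppose that, in $G^{\nim}$, the vertex $v$ misses at most $N$ vertices of $A$. Let $A_i$ be a part in which it misses the most. Then it misses at most $N/2$ vertices of each other part. By Lemma~\ref{lem-pair}, applied to every $u\in A_i$, the set $A_i\cup\{v\}$ is a colour-$1$ clique. By Proposition~\ref{prop-clique}, $v$ misses all $N$ vertices of $A_i$, and hence no other vertex of $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-exact}]
Let $f(n):=\nim(n;H_1,\dots,H_k)-t(n,r)$, which is a non-negative integer by Theorem~\ref{thm-main}. Take any extremal colouring of $K_n$ with $n$ large. As $e(G^{\nim})\ge t(n,r)$, it has an $(r,N)$-block by Lemma~\ref{lem-ramsey} and, if $r\ge2$, Lemma~\ref{lem-ES}(i) applied with $r-1$.

The union $A$ of this block spans $\binom r2N^2$ NIM-edges. The NIM-edges disjoint from $A$ remain NIM-edges when $A$ is deleted. So Lemma~\ref{lem-degree} gives
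\begin{equation}\label{eq-count}
e(G^{\nim})\le\binom r2N^2+(r-1)N(n-rN)+t(n-rN,r)+f(n-rN).
\end{equation}
The first three terms add up to $t(n,r)$, as one sees by deleting $N$ vertices from each part of $T(n,r)$. Hence $0\le f(n)\le f(n-rN)$ for all large $n$. It follows that $f$ is eventually constant on each residue class modulo $rN$. In particular $f$ is bounded, which is the first assertion.

It also follows that \eqref{eq-count} is an equality once $n$ is large enough. Then $V_1,\dots,V_r$ cover all vertices, by Lemma~\ref{lem-degree}. If $H_1,\dots,H_k$ are pair-critical, then each $V_i$ is a colour-$1$ clique by Lemma~\ref{lem-pair}, and so contains no NIM-edge. Thus $G^{\nim}$ is $r$-partite. Having at least $t(n,r)$ edges, it is isomorphic to $T(n,r)$.
\end{proof}

\section{Proof of Lemma~\ref{lem-ES}}\label{sec-classical}

We include this proof to show that no regularity is hidden in the classical results. It uses the same deletion step as Section~\ref{sec-exact}.

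\begin{proof}[Proof of Lemma~\ref{lem-ES}]
We use induction on $r$. Put $\sigma(G):=e(G)-(1-1/r)v(G)^2/2$ and fix an integer $N\ge9s$. Implicit constants may depend on $r$, $s$ and $N$. Starting from $G$, repeatedly delete the vertex set of a copy of $K_r(N)$, until a $K_r(N)$-free graph $G'$ remains. If $m:=v(G')$, then $\sigma(G')\le-m^2/(2r^2)+O(1)$. For $r=1$ this holds because $m<N$. For $r\ge2$ it follows from (i) for $r-1$, since $1/(r-1)-1/r>1/r^2$.

Consider a step that deletes $A=A_1\cup\dots\cup A_r$ and leaves the vertex set $W$. Writing $d(v,A)$ for the number of neighbours of $v$ in $A$, we have
$$\sigma(G[A\cup W])-\sigma(G[W])=\sum_{v\in W}\big(d(v,A)-(r-1)N\big)+O(1).$$
Call $v\in W$ \emph{heavy} if it has at least $s$ neighbours in every $A_i$, and \emph{light} if its summand is less than $-N/3$. As $G$ is $K_{r+1}(s)$-free, there are fewer than $s\binom Ns^r=O(1)$ heavy vertices. Every other summand is at most $s$. Let $L$ be the sum, over all steps, of the number of light vertices. There are at most $n/N$ steps, so
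\begin{equation}\label{eq-sigma}
\sigma(G)\le\frac{sn^2}{N}-\frac{NL}3-\frac{m^2}{2r^2}+O(n).
\end{equation}
Taking $N>s/\ep$ proves (i).

For (ii), choose $\eta\in(0,1/2)$ with $9\eta+4r\sqrt\eta\le\ep$. Put $\delta:=\eta^2/(10r^2)$ and take $N\ge s/\delta$. If $\sigma(G)\ge-\delta n^2$, then \eqref{eq-sigma} gives $NL/3+m^2/(2r^2)\le3\delta n^2$. Hence $m\le\eta n$, so there are at least $q:=\lfloor\eta n/(rN)\rfloor$ steps. Also $L\le9\delta n^2/N\le q\eta n$, so one of the first $q$ steps has at most $\eta n$ light vertices. Fix such a step.

All but at most $3\eta n$ vertices of $G$ lie in $W$ and are neither heavy nor light. Each of these has fewer than $s$ neighbours in some $A_i$; put it in $W_i$ for one such $i$. A vertex of $W_i$ misses at most $N/3+s$ vertices of $A\setminus A_i$. So any two vertices of $W_i$ have at least $N/3-2s\ge s$ common neighbours in each $A_j$ with $j\ne i$. Split $W_i$ into at most $2^{rN}$ classes according to the neighbourhood in $A$. The union of any one or two classes is $K_2(s)$-free, as a copy of $K_2(s)$ would extend to $K_{r+1}(s)$. By (i) for $r=1$, we get $e(G[W_i])=o(n^2)$.

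Therefore, deleting at most $4\eta n^2$ edges of $G$ leaves a spanning $r$-partite graph $G''$. If its parts have sizes $n_1,\dots,n_r$ and $M$ cross-pairs are non-edges, then
$$M+\frac12\sum_{i=1}^r\Big(n_i-\frac nr\Big)^2=-\sigma(G'')\le5\eta n^2.$$
Add the $M$ missing edges, and balance the parts by moving at most $r(\sqrt{10\eta}\,n+1)\le4r\sqrt\eta\,n$ vertices. This shows that $\dedit(G,T(n,r))\le(9\eta+4r\sqrt\eta)n^2\le\ep n^2$.
\end{proof}

\section{Concluding remarks}\label{sec-concluding}

\begin{itemize}
\item The two notions of criticality differ. Let $F$ be the wheel with hub $x$ and rim $v_1\dots v_5$, and form $H$ by duplicating each of $v_3,v_4,v_5$. The minimal homomorphic copies of $H$ are $K_4$ and $F$. For $K_4$ the required maps exist because $H-x-v_1$ is bipartite. The homomorphisms $H\to F$ are obtained by merging the twins and applying an automorphism of $F$. So the vertices with exactly one preimage always form a triangle, and every triangle of $F$ occurs. Thus $H$ is homomorphism-critical but not pair-critical.

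\item Homomorphism-criticality does suffice for the exact conclusion of Theorem~\ref{thm-exact} whenever
$$r^*(H_1,\dots,H_k)=r^*(K_{\chi(H_1)},\dots,K_{\chi(H_k)}),$$
and in particular for $k=2$. Indeed, the graph $F$ in Lemma~\ref{lem-pair} can then be chosen to be a clique, so the last case of that proof does not arise. We do not know whether it suffices for every nice sequence.
\end{itemize}

\end{document}
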